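\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}

\title[Non-F-split del Pezzo hypersurfaces]
{Weighted del Pezzo hypersurfaces which are not globally F-split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using one explicit weighted hypersurface for each prime, we give a short proof of the theorem of Cascini, Tanaka and Witaszek that klt del Pezzo surfaces can fail to be globally $F$-split in every positive characteristic.
\end{abstract}

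\maketitle

\tableofcontents

\section{Introduction}

In positive characteristic, a splitting of the Frobenius morphism often does the work of a vanishing theorem, so it matters which Fano varieties have one. In the simplest cases only small primes cause trouble. If $p>5$, then log Fano curves with standard coefficients \cite[Theorem~4.2]{Wat91} and smooth del Pezzo surfaces \cite[Example~5.5]{Har98} are globally $F$-split.

Cascini, Tanaka and Witaszek found that no such bound on $p$ exists for del Pezzo surfaces with Kawamata log terminal (klt) singularities \cite[Theorem~1.1]{CTW18}. They build an unbounded sequence of surfaces from a log Calabi--Yau pair by blow-ups and contractions. They then show that its members are eventually not globally $F$-split, by means of adjunction, the birational behaviour of splittings, and a theorem on $F$-split thresholds proved for the purpose. We know of no other proof that covers all $p$.

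Here we prove their theorem by writing down an equation.

\begin{theorem}\label{t-main}
Let $k$ be an algebraically closed field of characteristic $p>0$. Then there is a projective klt surface $X$ over $k$, with $-K_X$ ample, which is not globally $F$-split.

Explicitly, if $p=2m+1$ and $\lambda\in k$ is any root of $\sum_{i=0}^m\binom mi^2\lambda^i$, one can take the hypersurface
\[
(x^2+y^2)(x^2+\lambda y^2)+z^2w+w^{4p+2}=0
\]
in $\PP(2p+1,\,2p+1,\,4p+1,\,2)$. If $p=2$, one can take the Fermat cubic surface.
\end{theorem}

The Jacobian criterion shows that $X$ has tame quotient singularities, and $-K_X$ is ample because the degree is less than the sum of the weights. A splitting of $X$ would extend to its affine cone, and there Fedder's criterion rules it out by one binomial expansion. The proof involves no birational modification, boundary divisor or limiting argument.

The ingredients have the following origins. Over $\mathbb C$, hypersurfaces with these weights belong to the infinite series of log del Pezzo surfaces found by Johnson and Koll\'ar \cite[Theorem~8]{JK01}. The polynomial defining $\lambda$ is Deuring's supersingular polynomial. It also drives the original example \cite[Lemma~2.4]{CTW18}, and its relation to binary quartics is studied in \cite{Wat91,Pag17}. Testing a splitting on the cone is a standard method \cite{Wat91,Smi00}, which has been applied to weighted del Pezzo hypersurfaces in small characteristic \cite{KTY25,MW25}. The example for $p=2$ is from \cite[Example~5.5]{Har98}.

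Closest to our argument is \cite[Section~5]{CTW18}, from which we take the idea of adding a power of $w$ too high for Fedder's criterion to detect. There it is applied to the affine threefold $c(x,y,z)+w^p=0$, where $c$ is a supersingular cubic and $p>5$. That threefold does not give Theorem~\ref{t-main}: its $\mathbb G_m$-action has non-trivial stabilisers along a divisor, and its $\Proj$ is just $\PP^2$. Our contribution is the observation that the same idea works for the Johnson--Koll\'ar equation, where the action is free in codimension one.

As a by-product, the cone over $X$ recovers \cite[Theorem~1.2]{CTW18}.

\begin{theorem}\label{t-cone}
For every $p$, the equation of $X$ defines a canonical threefold in $\mathbb A^4_k$ which is not $F$-pure.
\end{theorem}

Section~\ref{s-surface} contains the proof of Theorem~\ref{t-main}. Theorem~\ref{t-cone} is deduced afterwards, in Section~\ref{s-cone}.

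\section{Preliminary Results}

\subsection{Notation}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and varieties are defined over $k$. The terms \emph{klt} and \emph{canonical} are used as in \cite{KM98}. For a homogeneous element $s$ of a graded ring $R$, we write $R_s$ for the localisation and $(R_s)_0$ for its part of degree zero.

\begin{definition}
A variety $X$ is \emph{globally $F$-split} if $\OO_X\to F_*\OO_X$ splits as a map of $\OO_X$-modules. In other words, there is an additive map of sheaves $\varphi\colon\OO_X\to\OO_X$, called a \emph{splitting}, with
\[
\varphi(1)=1\qquad\text{and}\qquad \varphi(a^pb)=a\,\varphi(b).
\]
It is \emph{$F$-pure} at a point if the local ring at that point has a splitting.
\end{definition}

\subsection{Preliminaries}
We quote two general facts. The first is Fedder's criterion.

\begin{lemma}[{\cite[Theorem~1.12]{Fed83}}]\label{l-fedder}
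A hypersurface $\{f=0\}\subset\mathbb A^n_k$ through the origin is $F$-pure there if and only if $f^{p-1}\notin(x_1^p,\dots,x_n^p)$.
\end{lemma}

The second is that tame quotient singularities are klt.

\begin{lemma}\label{l-tame}
Let $G$ be a finite group of order prime to $p$ acting on a smooth affine $k$-scheme $V$. If $V/G$ is a normal variety with $\mathbb Q$-Cartier canonical divisor, then it is klt.
\end{lemma}

\begin{proof}
Averaging over $G$ makes $\OO(V)^G$ a direct summand of the regular ring $\OO(V)$. Such a summand is strongly $F$-regular \cite[Theorem~3.1]{HH89}, and a $\mathbb Q$-Gorenstein strongly $F$-regular ring is klt \cite[Theorem~3.3]{HW02}.
\end{proof}

Next we pass from a projective variety to its cone (cf.\ \cite{Wat91,Smi00}). Our rings are not generated in degree one, so we include the argument.

\begin{lemma}\label{l-cone}
Let $R=\bigoplus_{n\ge0}R_n$ be a normal graded domain, finitely generated over $R_0=k$. Let $s_1,s_2\in R$ be non-zero homogeneous elements of positive degree such that
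\begin{enumerate}
\item[(a)] $\{s_1=s_2=0\}$ has codimension at least two in $\Spec R$, and
\item[(b)] each $R_{s_i}$ contains a homogeneous unit $t_i$ of degree one.
\end{enumerate}
If $\Proj R$ is globally $F$-split, then so is $\Spec R$.
\end{lemma}

\begin{proof}
A splitting of $\Proj R$ induces a splitting $\varphi$ of its function field $K$ which preserves each $(R_{s_i})_0$. Define an additive map $\Phi$ from $K[t_1^{\pm1}]$ to itself by
\[
\Phi\Big(\sum_n a_nt_1^n\Big)=\sum_n\varphi(a_{pn})\,t_1^n .
\]
Then $\Phi(1)=1$, and $\Phi(r^pr')=r\,\Phi(r')$, as one checks on monomials.

We have $t_2=ut_1$ with $u\in K^\times$. Since $\varphi(au^{pn})=\varphi(a)u^n$, the displayed formula also holds with $t_2$ in place of $t_1$. Hence $\Phi$ preserves both rings $R_{s_i}=(R_{s_i})_0[t_i^{\pm1}]$. It therefore preserves their intersection, which is $R$ by (a) and normality.
\end{proof}

Finally, we choose the quartic (cf.\ \cite[Lemma~2.4]{CTW18}).

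\begin{lemma}\label{l-quartic}
Let $p=2m+1$, and let $\lambda\in k$ be a root of the non-constant polynomial $h(T)=\sum_{i=0}^m\binom mi^2T^i$. Then $\lambda\ne0,1$, and $g=(x^2+y^2)(x^2+\lambda y^2)$ satisfies $g^m\in(x^p,y^p)$.
\end{lemma}

\begin{proof}
We have $h(0)=1$, and $h(1)=\binom{2m}{m}\neq0$ because $2m<p$. The only monomial of degree $4m$ outside $(x^p,y^p)$ is $x^{2m}y^{2m}$, and its coefficient in $g^m$ is $h(\lambda)=0$.
\end{proof}

\section{Non-globally-F-split del Pezzo hypersurfaces}\label{s-surface}

We first check that our hypersurfaces are klt del Pezzo surfaces, for any $\lambda\neq0,1$. The special value of $\lambda$ enters only afterwards, in the proof of Theorem~\ref{t-main}.

For $p$ odd, give $x,y,z,w$ the weights $2p+1,\ 2p+1,\ 4p+1,\ 2$. These are prime to $p$, and their sum is $8p+5$. Let $\PP$ be the corresponding weighted projective space. Put
\[
g=(x^2+y^2)(x^2+\lambda y^2),\qquad f=g+z^2w+w^{4p+2},
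\]
so that $f$ is homogeneous of degree $8p+4$, and let
\[
R=k[x,y,z,w]/(f),\qquad X=\Proj R\subset\PP .
\]

\begin{proposition}\label{p-delpezzo}
Suppose that $p$ is odd and $\lambda\ne0,1$. Then
\begin{enumerate}
\item $R$ is a normal domain, and $s_1=xz$, $s_2=yw$ satisfy conditions \textup{(a)} and \textup{(b)} of Lemma~\ref{l-cone},
\item $-K_X$ is $\mathbb Q$-Cartier and ample, and
\item $X$ is klt.
\end{enumerate}
\end{proposition}

\begin{proof}
Each assertion takes one step.

\begin{step}\label{st-cone}
The cone.
\end{step}

The partial derivatives of $f$ are
\[
g_x,\qquad g_y,\qquad 2zw,\qquad z^2+2w^{4p+1}.
\]
If the last two vanish, then $z=w=0$. If the first two vanish, then so does $4g=xg_x+yg_y$. As $\{g=0\}\subset\mathbb A^2$ consists of four distinct lines through the origin, this forces $x=y=0$. Thus the three-dimensional hypersurface $\Spec R$ is smooth away from the origin, and so it is normal by Serre's criterion. Being a cone, it is connected. Hence $R$ is a normal domain and $X$ is a normal projective surface.

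Let $U=\{xz\ne0\}\cup\{yw\ne0\}\subset\PP$. Its complement is a union of four coordinate lines. The monomials $x^4$, $y^4$ and $w^{4p+2}$ occur in $f$, so $X$ passes through only one coordinate point and contains no coordinate line. Therefore $X\setminus U$ is finite, which is (a). For (b), take
\[
t_1=x^2/z,\qquad t_2=y/w^p.
\]

\begin{step}\label{st-canonical}
The canonical divisor.
\end{step}

Over $U$, the projection $\mathbb A^4\setminus\{0\}\to\PP$ is a $\mathbb G_m$-bundle, trivialised on the two charts by $t_1$ and $t_2$. Hence $U$ and $X\cap U$ are smooth, and $\OO_U(1)$ is a line bundle with powers $\OO_U(n)$. The cotangent sequence of this bundle descends to the Euler sequence
\[
0\to\Omega^1_U\to\bigoplus_{v\in\{x,y,z,w\}}\OO_U(-\deg v)\to\OO_U\to0,
\]
so $\omega_U\simeq\OO_U(-8p-5)$. Since $\deg f=8p+4$, adjunction gives
\[
\omega_{X\cap U}\simeq\OO_{X\cap U}(-1).
\]
Choose $N>0$ such that $\OO_X(N)$ is an ample line bundle. The reflexive sheaves $\OO_X(-NK_X)$ and $\OO_X(N)$ are isomorphic away from a finite set, hence on $X$. This proves (2).

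\begin{step}\label{st-klt}
The singularities.
\end{step}

Let $v$ be one of the four variables and let $a$ be its weight. The chart $\{v\neq0\}$ of $X$ is $V/\mu_a$, where $V=\Spec R/(v-1)$. At a singular point of $V$, the polynomial $f$ and its derivatives in the other three variables would vanish. The weighted Euler identity would then give $a\,\partial f/\partial v=0$. As $p\nmid a$, all four derivatives would vanish at a point with $v=1$, contrary to Step~\ref{st-cone}. So $V$ is smooth, and Lemma~\ref{l-tame} gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $p=2m+1$ and take $\lambda$ as in Lemma~\ref{l-quartic}. By Proposition~\ref{p-delpezzo}, $X$ is a projective klt surface with $-K_X$ ample. We have
\[
f^{p-1}\equiv\sum_{i=0}^{2m}\binom{2m}{i}\,g^{i}\,(z^2w)^{2m-i}\pmod{w^p}.
\]
The terms with $i\ge m$ lie in $(x^p,y^p)$ by Lemma~\ref{l-quartic}. The terms with $i<m$ are divisible by $z^{2m+2}$, hence by $z^p$. Thus
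\[
f^{p-1}\in(x^p,y^p,z^p,w^p).
\]
By Lemma~\ref{l-fedder}, $\Spec R$ is not $F$-pure at the origin. By Lemma~\ref{l-cone}, $X$ is not globally $F$-split.

For $p=2$, let $f=x^3+y^3+z^3+w^3$, with all weights equal to one, and define $R$ and $X$ as before. Then $R$ is a normal domain and $X$ is a smooth cubic surface, so $-K_X$ is ample. Since $f\in(x^2,y^2,z^2,w^2)$, we conclude by the same two lemmas, with $s_1=x$ and $s_2=y$.
\end{proof}

\section{Non-F-pure canonical cones}\label{s-cone}

We keep $R$ and $X$ from the proof of Theorem~\ref{t-main}. When $p=2$ we set $U=\PP^3$, so that the conclusions of Steps~\ref{st-canonical} and~\ref{st-klt} hold for every $p$.

\begin{proof}[Proof of Theorem~\ref{t-cone}]
We have seen that $C=\Spec R$ is normal and not $F$-pure. Let
\[
\pi\colon Y=\Spec_X\bigoplus_{n\ge0}\OO_X(n)\longrightarrow C
\]
be the weighted blow-up of the origin, with exceptional divisor $E\simeq X$. By Step~\ref{st-canonical}, the part of $Y$ over $X\cap U$ is the total space of $\omega_{X\cap U}$, which has trivial canonical bundle. The rest of $Y$ has codimension at least two, so $K_Y\sim0$. Also $K_C\sim0$, since $C$ is an affine hypersurface.

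Write $K_Y=\pi^*K_C+bE$. Then $bE$ is the divisor of a rational function. This function is a unit on $C\setminus\{0\}$, hence on $C$, and so $b=0$.

In the notation of Step~\ref{st-klt}, $Y$ is covered by the charts $(V\times\mathbb A^1)/\mu_a$, where $\mu_a$ acts on $\mathbb A^1$ with weight $-1$. By Lemma~\ref{l-tame}, $Y$ is klt, and therefore so is $C$. As $K_C$ is Cartier, all discrepancies are integers, and $C$ is canonical.
\end{proof}

\end{document}
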